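\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\Abs}{\operatorname{Abs}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}\ }
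\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf Apollonian carpets without Ratner theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Amerik, Soldatenkov and Verbitsky proved that the real analytic curves in
the isotropic boundary of the ample cone of a hyperk\"ahler manifold sweep
out a union of round spheres, which form finitely many orbits under the
automorphism group. Their proof rests on theorems of Ratner, Shah,
Dani--Margulis and Mozes--Shah. We give a short proof by descending
induction on the dimension, which takes from ergodic theory only the
theorems of Poincar\'e and Birkhoff. The original statement also says that
the spheres are defined over $\Q$. We show that this fails for a K3 surface
of Picard number 6. The spheres are always defined over totally real
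fields, and over $\Q$ when the Picard number is at most 5.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The isotropic boundary of a chamber}

Fix a real vector space $V$ with a quadratic form $q$ of signature $(1,n)$,
$n\geq 2$. The positive lines in $V$ form the hyperbolic space $\bbH$, and
the isotropic lines form its boundary $\Abs$, {\bf the absolute}. For
$Y\subset\bbH$ we write $\Abs Y$ for the set of accumulation points of $Y$
in $\Abs$. By a {\bf sphere} we always mean a round sphere of positive
dimension, that is, a set $S=\Abs\cap\,\bbP W$ with $W\subset V$ of
signature $(1,j)$, $j\geq 2$. Its {\bf hull} is the hyperbolic subspace
$\bbH\cap\bbP W$.

Let $\Gamma$ be a lattice in $G:=\Iso(\bbH)$. Consider a locally finite
$\Gamma$-invariant family of hyperplanes in $\bbH$, called {\bf walls}. Let
$P$ be a {\bf chamber}, that is, a component of their complement, and
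$\Gamma_P\subset\Gamma$ its stabilizer. In the language of \cite{ASV}, the
quotient of $P$ by $\Gamma_P$ is a convex hyperbolic orbifold with
polyhedral boundary. We speak of {\bf the arithmetic case} when
$V=V_\Z\otimes\R$, the form $q$ is rational, and $\Gamma\subset SO^+(V)$ is
commensurable with $SO(V_\Z)$. The cusp points of $\Gamma$ are then the
rational points of $\Abs$.

The motivating example is the projectivized ample cone of a projective
hyperk\"ahler manifold $M$ of Picard number $n+1$. There $V_\Z$ is the
N\'eron--Severi lattice, and $\Gamma_P$ coincides with $\Aut(M)$ up to
finite kernel and finite index (\cite{Mark}, \cite{AV}).

\begin{definition}[\cite{ASV}]
{\bf The Apollonian carpet} of $P$ is the union of the connected real
analytic subvarieties of positive dimension contained in $\Abs P$. A sphere
in $\Abs P$ is {\bf maximal} if no other sphere in $\Abs P$ contains it.
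\end{definition}

\begin{theorem}\label{main}
In this setting the following holds.
\begin{enumerate}
\item[(i)] Every non-constant real analytic arc in $\Abs P$ lies on a
sphere contained in $\Abs P$. The Apollonian carpet is the union of the
maximal spheres.
\item[(ii)] The maximal spheres form finitely many $\Gamma_P$-orbits. Their
hulls form a locally finite family, and the stabilizer of each hull in
$\Gamma_P$ acts on it with finite covolume.
\item[(iii)] The limit set of $\Gamma_P$ lies in $\Abs P$ and contains all
points of $\Abs P$ which are not cusp points of $\Gamma$. If the carpet is
non-empty, its closure is the limit set.
\item[(iv)] In the arithmetic case, let $\Abs\cap\,\bbP W$ be a maximal
sphere. Then $W$ is defined over a totally real number field $F$ with
$[F:\Q]\cdot\dim W\leq n+1$, and the distinct Galois conjugates of $W$ are
pairwise orthogonal. In particular, $W$ is rational if $2\dim W>n+1$, which
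is automatic for $n\leq 4$.
\end{enumerate}
\end{theorem}

The main result of \cite{ASV} is Theorem 6.2 there. It is contained in (i)
and (ii), except for one clause, which we discuss next. Part (iii) gives
Theorems 1.1 and 5.16 and Corollary 6.10 of \cite{ASV}.

\subsection{Rationality of the spheres}

In \cite[Theorem 6.2]{ASV} the subspaces $W$ are claimed to be rational for
all $n$. This clause is false, and (iv) is its replacement. The bound
$n\leq4$ in (iv) is sharp.

\begin{theorem}\label{K3}
There is a projective K3 surface of Picard number 6 whose Apollonian carpet
is a proper subset of $\Abs$ and contains a circle with the following
property: all but countably many of its points lie in no proper rational
subspace of $V$.
\end{theorem}

The step of \cite{ASV} which fails is Remark 5.7, according to which a
subspace $W$ is rational whenever its stabilizer acts on it as a lattice.
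The stabilizer can act on $W^\perp$ through an infinite group, and then $W$
can be irrational. Such subspaces are known: they are the Weil restriction
subspaces of Belolipetsky, Bogachev, Kolpakov and Slavich \cite{BBKS}. We
place one of them inside an ample cone. The same correction applies to the
description of all components of the carpet in \cite[Theorem 7.3]{ASV}.

\subsection{Spheres in limit sets and unipotent flows}

In \cite{ASV}, part (i) is deduced from Shah's theorem on the
equidistribution of expanding analytic curves \cite{Sh}, and the finiteness
from the theorem of Mozes and Shah \cite{MS}. The deduction is short, but
both theorems depend on Ratner's classification of invariant measures
\cite{Ra} and on the linearization method of Dani and Margulis \cite{DM}.

Part (ii) has also been studied for limit sets of geometrically finite
groups. For $n=3$ it was proved topologically by McMullen, Mohammadi and Oh
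\cite{MMO} in the convex cocompact case, and by Benoist and Oh
\cite[Theorem 1.5]{BO} in general. Lee and Oh treated convex cocompact
groups with Fuchsian ends in all dimensions \cite{LO1}, and then all
geometrically finite groups in rank one \cite{LO2}. The last paper also
relies on \cite{Ra}, \cite{DM} and \cite{MS}, and its authors remark that
they know of no direct geometric or topological argument.

The proof below classifies neither measures nor orbit closures, and proves
no equidistribution. Its point is that (i) and (ii) are easier together
than separately. Consider two statements:
\begin{description}
\item[$(\mathrm F_k)$] the hulls of the maximal spheres of dimension
$\geq k$ form a locally finite family;
\item[$(\mathrm A_k)$] every connected $k$-dimensional real analytic
submanifold of $\Abs P$ lies on a maximal sphere.
\end{description}
The statement $(\mathrm F_n)$ is empty, and we show that
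$(\mathrm F_{k+1})\Rightarrow(\mathrm A_{k+1})$, and that these two
together imply $(\mathrm F_k)$. For the first implication we magnify the
submanifold until it becomes its tangent space. For the second, we show
that spheres accumulating at a suitable maximal $k$-sphere $S$ produce a
$(k+1)$-dimensional cylinder in $\Abs P$ with $S$ on its boundary. By
$(\mathrm A_{k+1})$, this contradicts the maximality of $S$.

The individual devices have well-known sources. The cylinder comes from the
polynomial divergence of unipotent orbits, used by Margulis \cite{Marg} and
Ratner \cite{Ra}, and applied to circles in \cite{MMO} and \cite{BO}.
Proposition \ref{avoid} is an elementary case of the non-divergence and
avoidance estimates of \cite{DM} and \cite{KM}. Unipotent invariance of the
limits of expanded curves is the starting point of \cite{Sh}. The deduction
of finite volume from non-divergence goes back to Dani and Margulis. What
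seems to be new is the induction which joins them.

\subsection{Structure of the paper}

Section \ref{sec_cusps} isolates the one property of a chamber which we
use, and proves (iii). Section \ref{sec_arcs} contains an estimate for
analytic arcs. The induction, which proves (i) and (ii), occupies Section
\ref{sec_carpet}. Arithmetic enters only in Section \ref{sec_fields}, where
we prove (iv) and Theorem \ref{K3}.

\section{Convex sets with cusps}\label{sec_cusps}

\subsection{Coordinates and horoballs}

We identify $\bbH$ with a sheet of the hyperboloid $q=1$, and also with the
half-space $\R^{n-1}\times\R_{>0}$, so that $\Abs=\R^{n-1}\cup\{\infty\}$.
If $q(\alpha,x,\beta)=\alpha\beta-|x|^2$ on $V=\R\oplus\R^{n-1}\oplus\R$,
the two models are related by
\begin{equation}\label{models}
(x,r)\mapsto r^{-1}(1,\ x,\ |x|^2+r^2),
\end{equation}
and $x\in\R^{n-1}$ corresponds to the line through $(1,x,|x|^2)$. We put
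$o=(0,1)\in\bbH$.

An open horoball can be written as $B=\{f_B<1\}$, where $f_B=q(\cdot,w)$
for an isotropic vector $w$. For a hyperbolic subspace $L=\bbH\cap\bbP W$
we put $f_L(p)=\sinh d(p,L)$; this is the length of the projection of $p$
to $W^\perp$. In both cases $f^2$ is a quadratic form on $V$, and the set
$\{f<1\}\subset\bbH$ is convex.

\begin{definition}\label{cusped}
Let $\Delta\subset G$ be discrete and $Y\subset\bbH$ non-empty, closed,
convex and $\Delta$-invariant. The pair $(\Delta,Y)$ is {\bf cocompact away
from cusps} if there is a $\Delta$-invariant family $\cB$ of pairwise
disjoint open horoballs, possibly empty, such that for each
$\delta\in(0,1]$ the group $\Delta$ acts cocompactly on
\[
Y_\delta:=\{p\in Y\mid f_B(p)\geq\delta\ \text{ for all } B\in\cB\}.
\]
\end{definition}

The family $\cB$ is locally finite. Indeed, the horoballs meeting a given
compact set contain disjoint unit balls within a bounded distance of it.

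\begin{claim}\label{chamber}
The pair $(\Gamma_P,\overline P)$ is cocompact away from cusps, with
horoballs centred at the cusp points of $\Gamma$.
\end{claim}

\begin{proof}
For the pair $(\Gamma,\bbH)$ this is the thick-thin decomposition
\cite[Section 5.10]{Th}. We keep the same horoballs and write
$\bbH_\delta=\Gamma D$ with $D$ compact. The walls are locally finite, so
$D$ meets only finitely many translates
$\gamma_1\overline P,\dots,\gamma_m\overline P$. If
$p\in\overline P\cap\bbH_\delta$ and $\gamma p\in D$, then
$\gamma P=\gamma_jP$ for some $j$. Hence $\gamma_j^{-1}\gamma\in\Gamma_P$
moves $p$ into the compact set $\bigcup_j\gamma_j^{-1}D$.
\end{proof}

Until the end of Section \ref{sec_carpet} we fix $\Delta$, $Y$ and $\cB$ as
in Definition \ref{cusped}, and put $\Lambda:=\Abs Y$. Maximal spheres and
the statements $(\mathrm F_k)$, $(\mathrm A_k)$ now refer to $\Lambda$. By
convexity, any geodesic with both ends in $\Lambda$ lies in $Y$.

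\subsection{The limit set}

The following claim is elementary, and the first half of the proof is the
argument of \cite[Theorem 5.16]{ASV}. We include it for completeness.

\begin{claim}\label{limit}
The limit set of $\Delta$ lies in $\Lambda$, and contains every
$z\in\Lambda$ which is not the centre of a horoball in $\cB$. If $\Lambda$
contains a sphere, the limit set is the closure of the union of all spheres
in $\Lambda$.
\end{claim}

\begin{proof}
The first inclusion holds because $Y$ is invariant. A ray in $Y$ ending at
$z$ cannot remain in one horoball of $\cB$. As the horoballs are open and
disjoint, the ray returns to $Y_1$ at arbitrarily large times. Since $Y_1$
is within a bounded distance of an orbit, $z$ is a limit point.

The limit set is closed and $\cB$ is countable, so the limit set contains
every sphere $S\subset\Lambda$. Conversely, take a point $p$ on a geodesic
with ends $z_1,z_2\in S$. If $\gamma_ip\to z\in\Abs$ with
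$\gamma_i\in\Delta$, then a subsequence of $\gamma_iz_1$ or of
$\gamma_iz_2$ tends to $z$. Hence $z$ is in the closure of $\Delta S$.
\end{proof}

\section{Real analytic arcs near the absolute}\label{sec_arcs}

\subsection{Small values of analytic functions}

\begin{definition}
Let $I$ be a compact interval and $c\colon I\to\R^{n-1}$ a non-constant
real analytic map. Denote by $E_c$ the finite-dimensional space of
functions $\varphi\circ c$, where $\varphi$ is a polynomial of degree
$\leq4$. We call $c$ {\bf a regular arc} if the Wronskian of a basis of
$E_c$ has no zeros on $I$.
\end{definition}

The Wronskian of linearly independent analytic functions is not identically
zero, so every non-constant analytic arc has a regular subarc. An affinely
parametrized segment is regular. The next lemma is a weak form of a
property of analytic functions used in \cite{KM}. We write $|A|$ for the
Lebesgue measure of $A\subset\R$.

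\begin{lemma}\label{small}
Let $c$ be a regular arc and $\eta>0$. There is
$\epsilon=\epsilon(\eta)\in(0,1)$ such that for every interval $J\subset I$
and every $\phi\in E_c$ with $\sup_J|\phi|\geq1$,
\[
\big|\{s\in J\mid |\phi(s)|<\epsilon^2\}\big|\leq\eta|J|.
\]
\end{lemma}

\begin{proof}
By regularity, all $\phi\in E_c$ satisfy one equation
$\phi^{(m)}=\sum_{j<m}b_j\phi^{(j)}$, with $m=\dim E_c$ and $b_j$ analytic
on $I$. Suppose that the inequality fails for $\epsilon_i\to0$, functions
$\phi_i$ and intervals $[s_i,s_i+h_i]$. Let $\psi_i(t)$, $t\in[0,1]$, be a
multiple of $\phi_i(s_i+h_it)$ for which
$(\psi_i(0),\dots,\psi_i^{(m-1)}(0))$ is a unit vector. Then
\[
\psi_i^{(m)}(t)=\sum_{j<m}h_i^{m-j}\,b_j(s_i+h_it)\,\psi_i^{(j)}(t).
\]
Along a subsequence, $s_i$, $h_i$ and the initial vectors converge. Hence
$\psi_i$ converges uniformly to a non-zero solution $\psi$ of the limit
equation, and $\psi$ is analytic. But $|\psi_i|<\epsilon_i^2\sup|\psi_i|$
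on a set of measure $>\eta$, so $\psi$ vanishes on a set of measure
$\geq\eta$. This is impossible.
\end{proof}

\subsection{Avoiding cusps and hyperbolic subspaces}

\begin{proposition}\label{avoid}
Let $\cF$ be a locally finite $\Delta$-invariant family of hyperbolic
subspaces, and $c\colon I\to\R^{n-1}$ a regular arc. There is a closed
$\Delta$-invariant set $K\subset Y$, compact modulo $\Delta$ and disjoint
from all $L\in\cF$, with the following property. Suppose that $g\in G$ maps
$c(I)\cup\{\infty\}$ into $\Lambda$, and that $g(c(I))\not\subset\Abs L$
for every $L\in\cF$. Then for all sufficiently small $r>0$
\[
\big|\{s\in I\mid g(c(s),r)\in K\}\big|\geq\tfrac12|I|.
\]
\end{proposition}

\begin{proof}
Put $p_r(s)=g(c(s),r)$. This point lies on the geodesic from $g(\infty)$ to
$g(c(s))$, hence in $Y$. Let $f$ stand for any of the functions $f_B$,
$B\in\cB$, or $f_L$, $L\in\cF$.

\step1 For small $r$, none of the sets $\{f<1\}$ contains $p_r(I)$. Indeed,
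suppose that $p_{r_i}(I)\subset\{f_i<1\}$ with $r_i\to0$, and choose $s,s'$
with $c(s)\neq c(s')$. The geodesic segments from $p_{r_i}(s)$ to
$p_{r_i}(s')$ lie in $\{f_i<1\}$ and meet a fixed compact set. The sets
$\{f<1\}$ form a locally finite family, so $f_i=f$ is constant along a
subsequence. Then $g(c(I))$ lies in $\Abs\{f<1\}$, which is a point or one
of the sets $\Abs L$. Both cases are excluded.

Fix such an $r$ and write $p=p_r$. By \eqref{models}, we have
$(f\circ p)^2\in E_c$. Hence Lemma \ref{small} gives, for $\delta>0$ and
any interval $J\subset I$,
\begin{equation}\label{good}
\sup_J f\circ p\geq\delta\quad\Longrightarrow\quad
\big|\{s\in J\mid f(p(s))<\epsilon(\eta)\delta\}\big|\leq\eta|J|.
\end{equation}

\step2 Put $\theta=\epsilon(1/4)$. Let $\delta\leq1$, and let $J\subset I$
be an interval such that $p(J)$ lies in no single horoball $\{f_B<\delta\}$.
The components of the sets $\{s\in J\mid f_B(p(s))<\delta\}$, $B\in\cB$,
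are pairwise disjoint, and on each of them the supremum of the
corresponding $f_B\circ p$ is $\delta$. Summing \eqref{good} over the
components, we find that $p$ maps at least $3/4$ of $J$ into
$Y_{\theta\delta}$. The cases $\delta=1$ and $\delta=\theta$ give:
\begin{enumerate}
\item[(a)] $p$ maps at least $3/4$ of $I$ into $Y_\theta$;
\item[(b)] if $p(J)$ meets $Y_\theta$, then $p$ maps at least $3/4$ of $J$
into $Y_{\theta^2}$.
\end{enumerate}

\step3 By cocompactness and local finiteness, there is $m\geq1$ such that
each point of $Y_{\theta^2}$ lies in at most $m$ of the sets $\{f_L<1\}$.
Consider all pairs $(L,J)$, where $J$ is a component of
$\{s\in I\mid f_L(p(s))<1\}$ and $p(J)$ meets $Y_\theta$. By (b),
\[
\sum_{(L,J)}|J|\leq\frac43\sum_{(L,J)}|J\cap p^{-1}(Y_{\theta^2})|
\leq\frac43\,m|I|.
\]
By Step 1, $\sup_Jf_L\circ p=1$ for each pair. Put
$\kappa=\epsilon(\frac1{6m})$ and sum \eqref{good} over the pairs. The set
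of $s$ such that $p(s)\in Y_\theta$ and $f_L(p(s))<\kappa$ for some $L$ has
measure at most $\frac29|I|<\frac14|I|$. Together with (a), this proves the
proposition for
\[
K:=\{p\in Y_\theta\mid f_L(p)\geq\kappa\ \text{ for all }L\in\cF\},
\]
a set which depends neither on $g$ nor on $r$.
\end{proof}

\section{The Apollonian carpet}\label{sec_carpet}

Let $k\geq1$, and denote by $\cF_k$ the family of hulls of the maximal
spheres of dimension $\geq k$. The statement $(\mathrm F_k)$ says that
$\cF_k$ is locally finite; it is then countable.

\subsection{Analytic submanifolds lie on spheres}

\begin{proposition}\label{FA}
$(\mathrm F_k)$ implies $(\mathrm A_k)$.
\end{proposition}

\begin{proof}
Suppose that a connected $k$-dimensional analytic submanifold
$Z\subset\Lambda$ lies on none of the spheres $\Abs L$, $L\in\cF_k$. Each
of them meets $Z$ in a nowhere dense set, so some $z\in Z$ belongs to none
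of them. Choose coordinates with $\infty\in\Lambda\setminus\{z\}$. Take a
non-constant analytic arc in $Z\cap\R^{n-1}$ through $z$, and a regular
subarc $c$ of it. By analytic continuation, no $\Abs L$ contains $c(I)$.

Proposition \ref{avoid} for $\cF_k$ gives a set $K$ and points
$(c(s_i),r_i)\in K$ with $r_i\to0$. The similarities $h_i(x)=c(s_i)+r_ix$
map $o$ into $K$. After passing to a subsequence, $c(s_i)\to z'\in Z$, and
$\gamma_ih_i\to h\in G$ for some $\gamma_i\in\Delta$, with $h(o)\in K$.

Every vector of the tangent space $T=T_{z'}Z\subset\R^{n-1}$ is a limit of
points of $h_i^{-1}(Z)$, and $\gamma_ih_i$ maps these points into
$\Lambda$. Therefore $h(T\cup\{\infty\})$ is a $k$-sphere in $\Lambda$. Its
hull passes through $h(o)$ and is contained in a member of $\cF_k$. But $K$
is disjoint from all members of $\cF_k$, a contradiction.
\end{proof}

\subsection{Maximal spheres are isolated}

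In this subsection and the next one we fix $1\leq k\leq n-1$ and assume
$(\mathrm F_{k+1})$. Write $\R^{n-1}=U\oplus U^\perp$ with $U=\R^k$. Let
$S_0=U\cup\{\infty\}$, and let $H\cong\Iso(\bbH^{k+1})\times O(n-1-k)$ be
its stabilizer in $G$, so that $G/H$ is the space of all $k$-spheres. The
group $H$ is unimodular and contains the maps
\[
\tau_u(x)=x+u\quad(u\in U),\qquad a_t(x)=e^{-t}x\quad(t\in\R).
\]
Consider the closed set $X=\{g\in G\mid gS_0\subset\Lambda\}$, and the
subset $X^\circ\subset X$ where $gS_0$ is maximal. Both are invariant under
$\Delta$ on the left and $H$ on the right.

\begin{lemma}\label{half}
There is a compact set $C\subset\Delta\backslash X^\circ$ such that for all
$\xi\in\Delta\backslash X^\circ$
\[
\liminf_{t\to+\infty}\int_{[0,1]^k}1_C(\xi\tau_ua_t)\,du\geq\frac12 .
\]
\end{lemma}

\begin{proof}
Let $K$ be given by Proposition \ref{avoid} for $\cF_{k+1}$ and the segment
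$c(s)=(s,0,\dots,0)$, $s\in[0,1]$. Put
$C=\Delta\backslash\{g\in X\mid g(o)\in K\}$. This set is compact. It lies
in $\Delta\backslash X^\circ$, because for $g\in X\setminus X^\circ$ the
point $g(o)$ belongs to a member of $\cF_{k+1}$.

Let $\xi=\Delta g$ with $g\in X^\circ$. The sphere $gS_0$ is maximal, so it
meets the countably many spheres $\Abs L$, $L\in\cF_{k+1}$, in a set of
measure zero. Hence Proposition \ref{avoid} applies to $g\tau_{u'}$ for
almost all $u'\in\{0\}\times[0,1]^{k-1}$ (for $k=1$, to $g$ itself). Since
$g\tau_ua_t(o)=g(u,e^{-t})$, it remains to integrate over $u'$ and use
Fatou's lemma.
\end{proof}

\begin{proposition}\label{isolated}
Every maximal $k$-sphere is an isolated point of the space $X/H$ of
$k$-spheres in $\Lambda$.
\end{proposition}

\begin{proof}
Let $\xi\in\Delta\backslash X^\circ$. We have to show that $\xi H$ is open
in $\Delta\backslash X$. It suffices to find one point $\zeta$ in the
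closure of $\xi H$ whose $H$-orbit is open, for then $\zeta H=\xi H$.

\step1 We choose $\zeta$. Let $\mu$ be a weak-$*$ limit point, as
$T\to+\infty$, of the probability measures
\[
\varphi\mapsto\frac1T\int_0^T\!\!\int_{[0,1]^k}\varphi(\xi\tau_ua_t)\,du\,dt,
\qquad\varphi\in C_c(\Delta\backslash X).
\]
This is a finite measure on the closure of $\xi H$, and $\mu(C)\geq1/2$ by
Lemma \ref{half}. It is invariant under all $a_t$. It is also invariant
under all $\tau_{u'}$, $u'\in U$, because
$\tau_ua_t\tau_{u'}=\tau_{u+e^{-t}u'}a_t$.

By Poincar\'e's recurrence theorem, $\mu$-almost every $\zeta$ is a limit
point of $\zeta a_{-t}$ as $t\to+\infty$. By Birkhoff's theorem, for a flow
preserving $\mu$ the time average of the indicator of a set $O$ exists, and
is positive, almost everywhere on $O$. We apply this to a countable base of
open sets and to the flows $\tau_{te}$, where $e$ is a basis vector of $U$.
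For almost every $\zeta$ and every basic neighbourhood $O$ of $\zeta$, the
set $\{t>0\mid\zeta\tau_{te}\in O\}$ then has a positive density. In
particular, for any $\eta>0$ it meets $[\lambda,(1+\eta)\lambda]$ for all
large $\lambda$.

Fix $\zeta=\Delta g\in C$ in the closure of $\xi H$ with these properties.
Replacing $\Delta$ and $Y$ by $g^{-1}\Delta g$ and $g^{-1}Y$, we assume for
the rest of this proof that $g=1$. Then $S_0$ is a maximal sphere, we must
show that it is isolated, and the two recurrence properties yield the
following.
\begin{enumerate}
\item[(a)] There is an open neighbourhood $N$ of $1\in G$ such that
$a_t\Delta a_{-t}\cap N=\{1\}$ for arbitrarily large $t$.
\item[(b)] For any basis vector $e$ of $U$ and any sequence
$\lambda_i\to+\infty$, there are $t_i\in\R$ and $\gamma_i\in\Delta$ such
that $t_i/\lambda_i\to1$ and $\gamma_i\tau_{t_ie}\to1$.
\end{enumerate}
For (a), note that $\Delta$ is discrete, and that
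$a_t\Delta a_{-t}=h^{-1}\Delta h$ for any $h\in\Delta a_{-t}$; by
recurrence, $h$ can be taken close to $1$.

\step2 We show that all $k$-spheres in $\Lambda$ close to $S_0$ are affine
subspaces parallel to $U$, completed by $\infty$. The linear span in $V$ of
a sphere close to $S_0$ is the graph of a linear map over the span of
$S_0$. So the space of $k$-spheres has a chart centred at $S_0$, with
coordinates $v,w\in U^\perp$ and $\ell\in\Hom(U,U^\perp)$, in which the
sphere $S(v,\ell,w)$ has the equation
\[
y=v+\ell(x)+(|x|^2+|y|^2)\,w,\qquad (x,y)\in U\oplus U^\perp .
\]
Substituting $x+u$ for $x$, we get
\begin{equation}\label{drift}
\tau_{-u}S(v,\ell,w)=
S\big(v+\ell(u)+|u|^2w,\ \ \ell+2\langle u,\cdot\rangle w,\ \ w\big).
\end{equation}

Suppose that spheres $S_i=S(v_i,\ell_i,w_i)\subset\Lambda$ tend to $S_0$,
with $(\ell_i,w_i)\neq0$. Passing to a subsequence, we find a basis vector
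$e$ such that $(\ell_i(e),w_i)\neq0$ for all $i$. Define $\lambda_i>0$ by
\[
\lambda_i|\ell_i(e)|+\lambda_i^2|w_i|=1 .
\]
Then $\lambda_i\to\infty$ and $\lambda_iw_i\to0$. We may assume that
$\lambda_i\ell_i(e)\to b_1$ and $\lambda_i^2w_i\to b_2$, where
$b_1,b_2\in U^\perp$ are not both zero.

Fix $t>0$ and apply (b) to the sequence $t\lambda_i$. By \eqref{drift},
\[
\gamma_iS_i=(\gamma_i\tau_{t_ie})(\tau_{-t_ie}S_i)\longrightarrow
S(tb_1+t^2b_2,\,0,\,0).
\]
The spheres $\gamma_iS_i$ lie in $\Lambda$. Hence $\Lambda$ contains the
cylinder
\[
Z=U+\{tb_1+t^2b_2\mid 0<t<t_0\},
\]
which for small $t_0$ is a connected analytic submanifold of dimension
$k+1$. By $(\mathrm F_{k+1})$ and Proposition \ref{FA}, $Z$ lies on a
sphere in $\Lambda$, of dimension at least $k+1$. That sphere contains the
closure of $Z$, and therefore $S_0$. This contradicts the maximality of
$S_0$.

\step3 By Step 2, $S_0$ has an open neighbourhood $\Omega\subset X/H$
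consisting of spheres $(U+v)\cup\{\infty\}$. Suppose that $\Omega$ contains
a sphere $S'\neq S_0$. By (b), there are $t_i\to\infty$ and
$\gamma_i\in\Delta$ with $\gamma_i\tau_{t_ie}\to1$. In particular,
$\gamma_i\neq1$ for large $i$. Since $\tau_{t_ie}$ preserves $S_0$ and
$S'$, we have $\gamma_iS_0\to S_0$ and $\gamma_iS'\to S'$. For large $i$
both $\gamma_iS_0$ and $\gamma_iS'$ belong to $\Omega$, so both contain
$\infty$. As $S_0\cap S'=\{\infty\}$, it follows that $\gamma_i$ fixes
$\infty$.

Thus $\gamma_i(x)=A_ix+z_i$ is a similarity, and its linear part $A_i$
tends to $1$. Fix a large $i$, so that $A_i\in N$. The non-trivial elements
\[
a_t\gamma_ia_{-t}\colon\ x\mapsto A_ix+e^{-t}z_i
\]
belong to $N$ for all large $t$, contrary to (a). Hence $\Omega=\{S_0\}$.
\end{proof}

\subsection{Finiteness}

\begin{proposition}\label{finite}
Assume $(\mathrm F_{k+1})$. Then the maximal $k$-spheres form finitely many
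$\Delta$-orbits, the stabilizer of each of them acts on its hull with
finite covolume, and $(\mathrm F_k)$ holds.
\end{proposition}

\begin{proof}
The $H$-orbits in $\Delta\backslash X^\circ$ are open by Proposition
\ref{isolated}, and each of them meets the compact set $C$ of Lemma
\ref{half}. So there are finitely many, which is the first assertion.

The space $X^\circ$ is a disjoint union of open cosets $gH$. Transport a
fixed Haar measure of $H$ to each of them. Since $H$ is unimodular, this
defines a locally finite $H$-invariant measure $\nu$ on
$\Delta\backslash X^\circ$. Integrating the inequality of Lemma \ref{half}
and applying Fatou's lemma, we obtain
\[
\frac12\,\nu(\Delta\backslash X^\circ)\leq
\liminf_{t\to+\infty}\int_{[0,1]^k}\int 1_C(\xi\tau_ua_t)\,d\nu(\xi)\,du
=\nu(C)<\infty .
\]
Hence for $g\in X^\circ$ the stabilizer $\Delta\cap gHg^{-1}$ of $gS_0$ is
a lattice in $gHg^{-1}$. This is the second assertion.

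Suppose that the hulls of infinitely many maximal $k$-spheres meet one
compact set. As $H$ is transitive on the hull of $S_0$, there are
$g_i\in X^\circ$, in distinct cosets of $H$, which converge to some
$g\in G$. Take a neighbourhood of $g$ which injects into
$\Delta\backslash G$. If $D$ is a small neighbourhood of $1$ in $H$, it
contains $g_iD$ for all large $i$. These sets are disjoint and have the
same positive measure, contradicting the finiteness of $\nu$. Together with
$(\mathrm F_{k+1})$, this proves $(\mathrm F_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)--(iii)]
By Claim \ref{chamber}, we can take $\Delta=\Gamma_P$ and $Y=\overline P$.
The family $\cF_n$ is empty. Applying Proposition \ref{finite} for
$k=n-1,\dots,1$, we obtain (ii). Then $(\mathrm A_1)$ holds by Proposition
\ref{FA}. A non-constant analytic arc in $\Abs P$ has a subarc which is a
submanifold. This subarc lies on a maximal sphere, and so does the whole
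arc, by analytic continuation. By the curve selection lemma, each
non-isolated point of a real analytic variety lies on a non-constant
analytic arc in that variety. This proves (i). Part (iii) follows from (i)
and Claim \ref{limit}.
\end{proof}

\begin{remark}
A non-elementary geometrically finite group $\Delta\subset G$ and the
convex hull $Y$ of its limit set also satisfy Definition \ref{cusped} (see
\cite{Bow}). So (i) and (ii) hold for the limit set of any such group. This
reproves the real hyperbolic case of \cite[Theorems 1.1 and 1.3]{LO2}.
\end{remark}

\section{Fields of definition of the spheres}\label{sec_fields}

\subsection{Galois conjugates of a maximal sphere}

Part (iv) is a statement about totally geodesic subspaces of finite volume
in arithmetic orbifolds, which are described in much greater generality in
\cite{BBKS}. We give a direct argument. It uses the Borel density theorem
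in the following form: a lattice in $SO^+(1,j)$, $j\geq2$, is Zariski dense
in $SO(j+1,\bbC)$, and so acts irreducibly on $\bbC^{j+1}$ (see \cite{WM}).

\begin{proof}[Proof of Theorem \ref{main} (iv)]
Let $\Gamma_W$ be the stabilizer of $W$ in $\Gamma_P\cap SO(V_\Z)$. By
(ii), it acts on $W$ as a lattice. So the representation $W_\bbC$ is
irreducible and has unbounded image. The representation $W^\perp_\bbC$ has
bounded image, since $W^\perp$ is negative definite.

Let $\sigma$ be a field automorphism of $\bbC$, acting on
$V_\Z\otimes\bbC$. It commutes with $\Gamma_W$, so $\sigma W_\bbC$ is an
irreducible subrepresentation. Each of its projections to $W_\bbC$ and to
$W_\bbC^\perp$ is zero or injective. If the first is injective,
$\sigma W_\bbC\cong W_\bbC$ has unbounded image; if the second is, it has
bounded image. So one projection vanishes, and either
$\sigma W_\bbC=W_\bbC$ or $\sigma W_\bbC\subset W_\bbC^\perp$.

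It follows that the distinct conjugates of $W_\bbC$ are pairwise
orthogonal. They are non-degenerate, so their number $d$ satisfies
$d\cdot\dim W\leq n+1$. The matrix of the orthogonal projection onto $W$,
in a basis of $V_\Z$, has exactly $d$ conjugates. Its entries therefore
generate a number field $F$ of degree $d$, over which $W$ is defined.

Finally, a conjugate contained in $W^\perp_\bbC$ is not orthogonal to its
own complex conjugate, because $q(x,\bar x)<0$ for non-zero
$x\in W_\bbC^\perp$. The two must then coincide. Hence all conjugates are
real, and $F$ is totally real.
\end{proof}

\subsection{A K3 surface with an irrational circle}

\begin{proof}[Proof of Theorem \ref{K3}]
Denote by $z\mapsto z'$ the conjugation of $\Q(\sqrt2)$. On
$V_\Z=\Z[\sqrt2]^3\cong\Z^6$ consider the forms
\[
Q(x)=(\sqrt2-1)x_1^2-2x_2^2-2x_3^2,\qquad q(x)=Q(x)+Q(x)'.
\]

\step1 The lattice $(V_\Z,q)$ is even, since the trace of any element of
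$\Z[\sqrt2]$ is even. The map $x\mapsto(x,x')$ identifies
$V=V_\Z\otimes\R$ with an orthogonal sum $W\oplus W'$ of two copies of
$\R^3$. The summand $W$ carries the form $Q$, of signature $(1,2)$, and
$W'$ carries the conjugate form, which is negative definite. So $q$ has
signature $(1,5)$. As walls we take the hyperplanes $v^\perp$ with
$v\in V_\Z$ and $q(v)=-2$. Such vectors exist, for instance $v=(1,0,0)$.

\step2 We show that no wall meets the plane $\bbH\cap\bbP W$. If $q(v)=-2$,
then $Q(v)=-1+b\sqrt2$ with $b\in\Z$. Write $v_1=m+m_1\sqrt2$ with
$m,m_1\in\Z$. Then
\[
Q(v)\equiv(\sqrt2-1)\,m^2\pmod{2\Z[\sqrt2]},
\]
so $m$ and $b$ are odd. Since $W'$ is negative definite,
$Q(v)'=-1-b\sqrt2<0$. Hence $b\geq1$ and $Q(v)\geq\sqrt2-1>0$. Thus the
$W$-component of $v$ is a positive vector, and it is not orthogonal to any
positive vector of $W$. Consequently the plane lies in one chamber $P$, and
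the circle $S=\Abs\cap\,\bbP W$ lies in the Apollonian carpet of $P$. Since
there is at least one wall, $\Abs P\neq\Abs$.

\step3 A proper rational subspace of $V$ is contained in $v^\perp$ for some
non-zero $v\in V_\Z$. The $W$-component of $v$ is non-zero, so $v^\perp$
meets $S$ in at most two points. Hence only countably many points of $S$
lie in proper rational subspaces.

\step4 Every even lattice of signature $(1,\rho-1)$ with $\rho\leq10$ is
the N\'eron--Severi lattice of a projective K3 surface
\cite[Corollary 2.9]{Mor}. Its projectivized ample cone is a chamber for
the walls above. The group generated by the reflections in the walls
preserves $V_\Z$ and is transitive on the chambers. So we may choose the
identification of lattices in such a way that this chamber is $P$.
\end{proof}

\end{document}
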